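\documentclass[]{amsart}

\def\br{\mathbb{R}}
\def\bc{\mathbb{C}}
\def\bz{\mathbb{Z}}
\def\bd{\mathbb{D}}
\def\h{\mathcal{H}}
\def\k{\mathcal{K}}
\def\e{\mathcal{E}}
\def\m{\mathcal{M}}
\def\x{\mathcal{X}}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\sch}[1]{{\rm C}^{#1}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[]{Spectra of L\"uders operators and superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the spectrum of an elementary operator on $\bh$ with positive coefficients can
leave $\br^+$. The parts of such spectra outside $\br^+$ are precisely the sets $\{u\leq1\}$, where
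$u$ is a positive superharmonic function on $\bc\setminus\br^+$ with $\liminf_{\infty}u>1$. The other
sublevel sets of $u$ give the spectra on the Schatten classes. In particular, the closure of any
bounded smooth domain that meets $\br^+$ is such a spectrum, while no polygon is. A corresponding
necessary condition holds for elementary operators with arbitrary coefficients.
\end{abstract}

\maketitle

\section{Introduction}

An elementary operator of length at most $n$ on $\bh$ (the algebra of bounded operators on a
Hilbert space $\h$) is a map
\begin{equation}\label{01}\Phi(X)=\sum_{j=1}^nA_jXB_j\qquad(A_j,B_j\in\bh).\end{equation}
If each of the families $(A_j)$ and $(B_j)$ is commutative, the spectrum of $\Phi$ can be computed from
joint spectra of the coefficients (see \cite{Cur}). Much less is known without commutativity, even for
positive coefficients, which is the case that arises in the theory of quantum measurements. As in the
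abstract of \cite{M}, we call $\Phi$ a {\em L\"uders operator} if all $A_j$ and $B_j$ are positive. We call
it a {\em L\"uders operation} if in addition $A_j=B_j$ and $\sum A_j^2=1$. On the Hilbert--Schmidt class a L\"uders
operator is a positive operator, and Nagy \cite{N} asked whether (for $A_j=B_j$) its spectrum on
$\bh$ is also contained in $\br^+:=[0,\infty)$. Magajna \cite{M} showed that, on the contrary, any
given complex number can be an eigenvalue.

The related results known to us decide for which classes of coefficients this phenomenon can occur.
By Kugler \cite{Ku} and Lee, Samei and Wiersma \cite{LSW}, a C$^*$-algebra has a symmetric projective tensor
product with every C$^*$-algebra if and only if it is of type I. The analogous question for group algebras is
treated in \cite{SW} and \cite{O}. These results do not say what a spectrum may look like once it has
left $\br^+$.

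Our goal is to answer that question. Let $\sigma_p(\Phi)$ be the spectrum of $\Phi$ on the Schatten
class $\sch p$, where $\sch\infty:=\bh$. We will show (Theorem \ref{main}) that for each L\"uders operator
there is a positive superharmonic function $u$ on $\bc\setminus\br^+$, with
$\liminf_{\lambda\to\infty}u(\lambda)>1$, such that
\begin{equation}\label{02}
\sigma_p(\Phi)\setminus\br^+=\Big\{\lambda:\ u(\lambda)\leq1-\frac2p\Big\}\qquad(2\leq p\leq\infty),
\end{equation}
and that {\em every} such function arises from a L\"uders operator. The same holds for self-adjoint
coefficients, with $\br$ in place of $\br^+$. Thus the spectrum on $\bh$ can be any smoothly bounded
region that meets $\br^+$, with any finite number of holes and no symmetry. But since $u$ must be superharmonic
across the boundary of the spectrum, there are also strong restrictions. The non-real spectrum
has positive area near each of its points and has no outward corners; for instance, the spectrum is never a circle or a
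triangle.

In the next section we construct $u$ for an arbitrary elementary operator. It measures how well the
solutions of the associated linear equation can be approximated by operators of low rank. (Estimates of
this kind are used in numerical analysis \cite{KU}.) At the levels below $1$ its superharmonicity
should be regarded as a version of Ransford's theorem \cite{R1} that the spectrum of an interpolated
operator is an analytic multifunction. What is special to elementary operators is that $u$
continues beyond the level $1$, which corresponds to $\bh$, because they also act on the classes
$\sch r$ with $r<1$. (Finite support is used for a related passage to an endpoint in \cite{SW}.)
In the third section we realize a given $u$ by an operator of finite length with positive coefficients.
In the last section we derive the geometric consequences, pass to L\"uders operations, and answer the
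three problems at the end of \cite{M}. We do not characterize in general the part of the spectrum that lies in $\br^+$.
For L\"uders operations our converse holds only up to scaling and away from the point $1$.

All Hilbert spaces are separable and $\h$ is infinite dimensional. The singular values of $X$ are
$s_1(X)\geq s_2(X)\geq\dots$, and $\|X\|_p$ is the norm of $\sch p$. For $p<1$ it is $\|\cdot\|_p^p$
that is subadditive, which suffices for the usual Neumann series arguments. The norm of a map on $\sch p$ is
denoted by $\|\cdot\|_{p\to p}$. For $\Phi$ as in (\ref{01}) we put $\Phi^\dagger(X)=\sum A_j^*XB_j^*$.
By duality, if $1\leq r\leq2$ and $1/p+1/r=1$, then $\Phi$ is invertible on $\sch p$ if and only if
$\Phi^\dagger$ is invertible on $\sch r$. So we only consider the spectra for $p\geq2$.
Superharmonic functions may take the value $+\infty$; for their standard properties we refer to \cite{R2}.

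\section{Spectra of elementary operators on Schatten classes}

For $X\in\sch2$ and real $t\geq0$ let
$$e(X,t):=\min\{\|X-Z\|_2:\ \rk Z\leq t\}=\Big(\sum_{j>t}s_j(X)^2\Big)^{1/2}.$$
It is well known that for $0<r<2$ and $\beta=1/r-1/2$ we have, with constants depending only on $r$,
\begin{equation}\label{1}
\|X\|_r^r\asymp\|X\|_2^r+\sum_{m\geq0}\big(2^{m\beta}e(X,2^m)\big)^r.
\end{equation}
Indeed, this follows from $\|X\|_r^r\asymp\sum_i2^is_{2^i}^r$, the inequalities
$2^ms_{2^{m+1}}^2\leq e(X,2^m)^2\leq\sum_{i\geq m}2^is_{2^i}^2$ and the subadditivity of $x\mapsto x^{r/2}$.

Let $T$ be an elementary operator which is invertible on $\sch2$. Call $\beta\geq0$ {\em admissible} if
there is a constant $C$ such that
\begin{equation}\label{2}
e(T^{-1}Y,tN)\leq Ct^{-\beta}\|Y\|_2\qquad(t\geq1,\ N\in\mathbb N,\ \rk Y\leq N).
\end{equation}
Let $\beta(T)\in[0,\infty]$ be the supremum of all admissible numbers. We will constantly use the fact that an
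elementary operator of length $n$ multiplies ranks by at most $n$.

\begin{lemma}\label{le1}
Suppose that $\beta\geq0$ and $K\geq2$ have the following property. Whenever $\rk Y\leq N$, there exist an
integer $N'\in[2N,KN]$ and an operator $X$ such that $X$ and $Y-TX$ have rank at most $N'$ and
$$N'^{\beta}\|Y-TX\|_2\leq\tfrac12N^\beta\|Y\|_2.$$
Then $\beta(T)>\beta$.
\end{lemma}

\begin{proof}
Put $\beta'=\beta+\log2/\log K$, so that $N'^{\beta'}\|Y-TX\|_2\leq N^{\beta'}\|Y\|_2$. Starting from
$Y_0=Y$ and $N_0=N$, apply the hypothesis repeatedly to obtain $Y_{i+1}=Y_i-TX_i$ and $N_{i+1}$. Then
$$T^{-1}Y=(X_0+\dots+X_{i-1})+T^{-1}Y_i,\qquad\|Y_i\|_2\leq(N/N_i)^{\beta'}\|Y\|_2,$$
and the sum in parentheses has rank at most $N_1+\dots+N_i\leq2N_i$. Given $t\geq2$, take the largest $i$
with $2N_i\leq tN$. Then $N_i>tN/(2K)$, hence
$e(T^{-1}Y,tN)\leq\|T^{-1}\|_{2\to2}(2K/t)^{\beta'}\|Y\|_2$. Since the range $t<2$ is trivial, $\beta'$ is
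admissible.
\end{proof}

The strict inequality in the next lemma is an instance of the stability of invertibility on
interpolation scales (\cite{Sn}, \cite{KM}). In our situation it has a short direct proof.

\begin{lemma}\label{le2}
Let $T$ be an elementary operator which is invertible on $\sch2$, and let $0<r\leq2$. Then $T$ is invertible
on $\sch r$ if and only if $\beta(T)>1/r-1/2$.
\end{lemma}

\begin{proof}
For $r=2$ we must show that $\beta(T)>0$. Choose a polynomial $q$ such that $|1-xq(x)|\leq1/2$ on the spectrum of
$TT^\dagger$, and let $Q=T^\dagger q(TT^\dagger)$. Both $Q$ and $1-TQ$ are elementary, so Lemma \ref{le1}
applies with $\beta=0$ and $X=QY$.

Now let $r<2$ and $\beta=1/r-1/2$. Suppose that $T$ is invertible on $\sch r$ and let $n\geq1$ be its length.
If $\rk Y\leq N$, then $\|Y\|_r\leq N^\beta\|Y\|_2$. So by (\ref{1})
$$\sum_m\big(2^{m\beta}e(T^{-1}Y,2^m)\big)^r\leq\big(CN^\beta\|Y\|_2\big)^r,$$
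with $C$ independent of $Y$ and $N$. Among the first $M$ integers $m$ with $2^m\geq N$ there is
therefore one such that $2^{m\beta}e(T^{-1}Y,2^m)\leq CM^{-1/r}N^\beta\|Y\|_2$. Let $X$ be a best approximation
to $T^{-1}Y$ of rank at most $2^m$, and let $N'=(n+1)2^m$. Then $X$ and $Y-TX$ have rank at most $N'$, we have
$2N\leq N'\leq(n+1)2^MN$, and
$$N'^\beta\|Y-TX\|_2\leq(n+1)^\beta\|T\|_{2\to2}\,CM^{-1/r}N^\beta\|Y\|_2.$$
If $M$ is fixed sufficiently large, Lemma \ref{le1} gives $\beta(T)>\beta$.

Conversely, suppose that some $\beta'>\beta$ is admissible, and choose $\eta\in(0,1)$ with $\eta\beta'>\beta$.
Split the Schmidt expansion of $Y\in\sch r$ as $Y=\sum_{i\geq0}Y_i$, where $Y_i$ consists of the terms with
indices in $(2^{i-1},2^i]$. Put $y_i=2^{i\beta}\|Y_i\|_2$; then $\sum y_i^r\leq C\|Y\|_r^r$ by (\ref{1}).
Fix $m$. For $i\leq m$ use (\ref{2}) to approximate $T^{-1}Y_i$ by an operator of rank at most
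$2^{\eta(m-i)}2^i$, and for $i>m$ approximate it by $0$. The sum of these ranks is at most $2^{m+c}$,
where the integer $c$ depends only on $\eta$. Hence
$$2^{m\beta}e(T^{-1}Y,2^{m+c})\leq C\sum_{i\leq m}2^{-(\eta\beta'-\beta)(m-i)}y_i
+C\sum_{i>m}2^{-\beta(i-m)}y_i.$$
Convolution with a geometrically decaying sequence is bounded on $\ell^r$. So (\ref{1}) gives
$\|T^{-1}Y\|_r\leq C\|Y\|_r$.
\end{proof}

\begin{lemma}\label{le3}
For each elementary operator $\Phi$ the function $\lambda\mapsto\beta(\lambda-\Phi)$ is superharmonic or
identically $+\infty$ on each component of $\bc\setminus\sigma_2(\Phi)$.
\end{lemma}

\begin{proof}
The set of $\lambda$ for which $\lambda-\Phi$ is invertible on both $\sch2$ and $\sch r$ is open. So the
function is lower semicontinuous by Lemma \ref{le2}, and it remains to prove the mean value inequality.

Let $\gamma_m(X)=(s_1(X)\cdots s_m(X))^{1/m}$. Since $\gamma_m(X)^m$ is the norm of the $m$-th exterior power
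of $X$, the function $\log\gamma_m(X(\lambda))$ is subharmonic (or $-\infty$) if $X(\lambda)$ is holomorphic.
For an elementary operator $T$ invertible on $\sch2$ and $k\in\mathbb N$ put
$$g_k(T)=\sup\big\{N^{1/2}\gamma_{kN}(T^{-1}Y):\ N\in\mathbb N,\ \rk Y\leq N,\ \|Y\|_2\leq1\big\}.$$
Since $\gamma_m(X)\leq m^{-1/2}\|X\|_2$, we have $g_k(T)\leq\|T^{-1}\|_{2\to2}$. We claim that
\begin{equation}\label{3}\limsup_{k\to\infty}\frac{\log g_k(T)}{\log k}=-\beta(T)-\frac12.\end{equation}

Let $X=T^{-1}Y$, where $\rk Y\leq N$ and $\|Y\|_2\leq1$. If $\beta$ is admissible, then
$s_j(X)\leq CN^\beta j^{-\beta-1/2}$ for all $j$. For $j\geq2N$ this follows from
$s_j(X)\leq(j/2)^{-1/2}e(X,j/2)$, and for $j<2N$ from $s_j(X)\leq j^{-1/2}\|X\|_2$. As $m!\geq(m/3)^m$, we
get $g_k(T)\leq C'k^{-\beta-1/2}$. Conversely, suppose that $g_k(T)\leq Ck^{-\beta-1/2}$ for some $\beta>0$ and
all $k$. Since $s_m\leq\gamma_m$,
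$$e(X,kN)^2\leq N\sum_{l\geq k}s_{lN}(X)^2\leq C'k^{-2\beta},$$
so $\beta$ is admissible. This proves (\ref{3}).

Now take a closed disc with center $\lambda_0$ which is disjoint from $\sigma_2(\Phi)$. For each $k\geq2$
choose $N_k$ and $Y_k$ at which the expression defining $g_k(\lambda_0-\Phi)$ is at least half of its supremum. The
functions
$$\psi_k(\lambda)=\frac1{\log k}\log\Big(N_k^{1/2}\gamma_{kN_k}\big((\lambda-\Phi)^{-1}Y_k\big)\Big)$$
are subharmonic (or $-\infty$) and uniformly bounded above on the disc. By (\ref{3}),
$\limsup_k\psi_k(\lambda)\leq-\beta(\lambda-\Phi)-1/2$, with equality at $\lambda_0$. Apply the mean value
inequality to $\psi_k$ and then Fatou's lemma. We obtain that $\beta(\lambda_0-\Phi)$ is at least the mean of
$\beta(\lambda-\Phi)$ over the boundary circle.
\end{proof}

\begin{theorem}\label{th1}
Let $\Phi\ne0$ be any elementary operator of length at most $n$, where $n\geq2$. There is a function
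$u:\bc\setminus\sigma_2(\Phi)\to(0,\infty]$, superharmonic or identically $+\infty$ on each component of its
domain, such that
\begin{equation}\label{4}
\sigma_p(\Phi)\setminus\sigma_2(\Phi)=\{\lambda:\ u(\lambda)\leq1-2/p\}\qquad(2\leq p\leq\infty)
\end{equation}
and
\begin{equation}\label{5}
u(\lambda)\geq\frac2{\log n}\log\frac{|\lambda|}{\|\Phi\|_{2\to2}}\qquad(|\lambda|>\|\Phi\|_{2\to2}).
\end{equation}
If the coefficients of $\Phi$ are self-adjoint, then moreover $\sigma_2(\Phi)\subseteq\sigma_p(\Phi)$ for all
$p\geq2$.
\end{theorem}

\begin{proof}
Put $u(\lambda)=2\beta(\bar\lambda-\Phi^\dagger)$. Complex conjugation preserves superharmonicity, so all
assertions up to (\ref{4}) follow from Lemmas \ref{le2} and \ref{le3} by duality. If $\rk Y\leq N$, the first
$k$ terms of the Neumann series for $(\bar\lambda-\Phi^\dagger)^{-1}Y$ have a sum of rank at most $n^kN$. The
remainder has norm at most $C(\|\Phi\|_{2\to2}/|\lambda|)^k\|Y\|_2$. This gives (\ref{5}).

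The last assertion follows by a classical argument of Lax \cite{L}. Let $\Phi=\Phi^\dagger$ and let
$\lambda\notin\sigma_p(\Phi)$ be real. Then $\lambda-\Phi$ has an inverse $R$ on $\sch r$, where $1/r=1-1/p$,
and $R$ is symmetric for the inner product of $\sch2$. For $Y\in\sch r$ with $\|Y\|_2=1$ we have
$\|R^kY\|_2^2=\inner{R^{2k}Y}{Y}\leq\|R^{2k}Y\|_2$. Hence
$\|RY\|_2\leq\limsup_m\|R^{2^m}Y\|_r^{2^{-m}}\leq\|R\|_{r\to r}$. So the self-adjoint operator $\lambda-\Phi$ is
bounded below on $\sch2$, and $\lambda\notin\sigma_2(\Phi)$.
\end{proof}

\section{L\"uders operators with prescribed spectra}

We need two ingredients. The first is a converse to Vesentini's theorem \cite{V} that the logarithm of the
spectral radius $r(\cdot)$ is subharmonic. Converses of this type go back to S\l odkowski \cite{Sl}, but it is
essential for us that the operators are contractions. Let $\bd$ be the open unit disc.

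\begin{lemma}\label{le4}
Let $v\geq0$ be superharmonic on $\bd$. There exist a Hilbert space $\e$ and a holomorphic function
$\theta:\bd\to{\rm B}(\e)$ such that $\|\theta(\mu)\|\leq1$ and $r(\theta(\mu))=e^{-v(\mu)}$ for all $\mu\in\bd$.
\end{lemma}

\begin{proof}
Let $b_z$ be the usual Blaschke factor with the zero $z$. By the Riesz decomposition theorem
$$v(\mu)=h(\mu)-\int_{\bd}\log|b_z(\mu)|\,d\nu(z),$$
where $h\geq0$ is harmonic and $\nu$ is a positive measure with $\int(1-|z|)\,d\nu<\infty$. Let $f$ be
holomorphic with $|f|=e^{-h}$.

Put $L=\nu(\bd)\in[0,\infty]$. There is a map $z:[0,L)\to\bd$, continuous outside a countable set, which carries
the Lebesgue measure to $\nu$. To see this, write $\nu$ as a sum of finite measures, each supported in a
compact disc. Each of them is the image of a measure on $[0,1]$ under a Peano curve, and that measure is the
image of the Lebesgue measure on an interval under a monotone function. Then place these intervals one after another.

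For $x\in[0,1)=\br/\bz$ let
$$f_x=f\prod_{k\geq0,\ x+k<L}b_{z(x+k)}.$$
For almost every $x$ the Blaschke condition is satisfied. Moreover, $|f_x|\leq1$ and
$\int_0^1\log|f_x(\mu)|\,dx=-v(\mu)$ for every $\mu$. Fix an irrational $\alpha$ and define $\theta(\mu)$ on
$\e=L^2(\br/\bz)$ by
$$(\theta(\mu)\xi)(x)=f_x(\mu)\,\xi(x+\alpha).$$
This is a holomorphic function whose values are contractions, and
\begin{equation}\label{6}
\log\|\theta(\mu)^k\|=\operatorname*{ess\,sup}_x\sum_{j=0}^{k-1}\log|f_{x+j\alpha}(\mu)|.
\end{equation}
The essential supremum is at least the integral, so $\log r(\theta(\mu))\geq-v(\mu)$. On the other hand, for
$M\in\mathbb N$ we have $-\log|f_x(\mu)|\geq\phi_M(x)$, where
$$\phi_M(x)=h(\mu)+\sum_{0\leq k<M,\ x+k<L}\min\big(M,-\log|b_{z(x+k)}(\mu)|\big).$$
The function $\phi_M$ is bounded and continuous outside a countable set, hence Riemann integrable. Therefore
its averages along the orbits of the irrational rotation converge uniformly to its integral. By (\ref{6}),
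$\log r(\theta(\mu))\leq-\int\phi_M$, and this tends to $-v(\mu)$ as $M\to\infty$.
\end{proof}

The second ingredient is an elementary operator which is a coisometry on $\sch2$, but expands the norm of
$\sch p$ at an exactly known rate. It must also have a special form, which will yield positive coefficients.
Here we let elementary operators act on operators from a Hilbert space $\k$ into a Hilbert space $\m$.
Let $Q_0,Q_1,Q_2$ be mutually orthogonal projections on $\m$ with sum $1$. For each $g\in\{0,1,2\}$ let $(F_{g,j})_j$
be a finite family of mutually orthogonal projections on $\k$ with sum $1$. Consider the maps
\begin{equation}\label{7}G(X)=\sum_{g,j}R_{g,j}Q_gXF_{g,j}\qquad(R_{g,j}\in{\rm B}(\m)).\end{equation}
For fixed projections they form a linear space, which contains the identity and is invariant under
composition on the left with left multiplications. For every such $G$ the map
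\begin{equation}\label{8}GG^\dagger(X)=\sum_{g,j}R_{g,j}Q_gR_{g,j}^*\,XF_{g,j}\end{equation}
has positive coefficients.

Given another Hilbert space $\e$, we let an elementary operator act on operators from $\k$ into $\e\otimes\m$ by
tensoring its left coefficients with $1_\e$. It then commutes with the left multiplications by ${\rm B}(\e)\otimes1$.

\begin{lemma}\label{le5}
Let $d\geq2$ be an integer and $\rho_p=d^{(1-2/p)/6}$. There exist infinite dimensional $\k$ and $\m$ and a map
$S$ of the form (\ref{7}) such that $SS^\dagger=1$ and the following holds for $2\leq p\leq\infty$.

(i) For every $\e$, the spectral radii of $S$ and $S^\dagger$ on $\sch p(\k,\e\otimes\m)$ are at most $\rho_p$
and $1$, respectively.

(ii) Every $\zeta$ with $|\zeta|<\rho_p$ is an eigenvalue of $S$ on $\sch p(\k,\m)$.
\end{lemma}

\begin{proof}
Let $\k=L^2(\{1,\dots,d\}^{\bz})$, with the product of the uniform probability measures. Let $P_j$ be the multiplication by the
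indicator of the set $\{x_0=j\}$. Let $\tau_1$ and $\tau_2$ be the self-adjoint unitaries induced by the reflections
$i\mapsto-i$ and $i\mapsto1-i$ of $\bz$. Choose isometries $V_1,\dots,V_d$ with orthogonal ranges on a Hilbert space
$\mathcal L$, and a unit vector $\xi$ orthogonal to these ranges. For $X:\k\to\mathcal L$ put
$$T_0(X)=\sum_{j=1}^dV_jXP_j,\qquad\mbox{so that}\qquad T_0^\dagger(X)=\sum_{j=1}^dV_j^*XP_j,\quad T_0^\dagger T_0=1.$$
Let $\m=\mathcal L^3$, let $Q_0,Q_1,Q_2$ be the coordinate projections, and write operators $\k\to\m$ as triples. Define
$$T(X_0,X_1,X_2)=(X_2\tau_2,\ T_0(X_0),\ X_1\tau_1),$$
$$S(X_0,X_1,X_2)=T^\dagger(X_0,X_1,X_2)=(T_0^\dagger(X_1),\ X_2\tau_1,\ X_0\tau_2).$$
Then $ST=1$. The map $S$ is of the form (\ref{7}), where the three families of projections are
$\frac12(1\pm\tau_2)$, $(P_j)$ and $\frac12(1\pm\tau_1)$.

(i) The following estimates are not affected by tensoring with $1_\e$. We have
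\begin{equation}\label{9}T_0(X)^*T_0(X)=\sum_jP_jX^*XP_j.\end{equation}
A pinching is contractive on $\sch{p/2}$, so $T_0$ is contractive on $\sch p$. Further,
$T_0^\dagger(X)T_0^\dagger(X)^*=\sum_jV_j^*XP_jX^*V_j$ shows that $\|T_0^\dagger\|_{\infty\to\infty}\leq d^{1/2}$.
Since $\|T_0^\dagger\|_{2\to2}=1$, interpolation gives $\|T_0^\dagger\|_{p\to p}\leq d^{1/2-1/p}=\rho_p^3$.
The map $T^3$ acts on each of the three components separately, as $T_0$ composed with isometries, and $S^3$ acts
in the same way with $T_0^\dagger$. Hence $\|T^{3m}\|_{p\to p}\leq3$ and $\|S^{3m}\|_{p\to p}\leq3\rho_p^{3m}$.

(ii) For a finite set $J\subset\bz$ let $\Pi_J$ be the projection onto the functions that depend only on the
coordinates in $J$; its rank is $d^{|J|}$. Then
$$\tau_2\tau_1\Pi_J\tau_1\tau_2=\Pi_{J+1},\qquad\sum_jP_j\Pi_JP_j=d^{-1}\Pi_{J\cup\{0\}}\quad\mbox{if}\ 0\notin J.$$
Let $Z=(0,Z_1,0)$, where $Z_1=\inner{\cdot}{\mathbf 1}\xi$ and $\mathbf 1$ is the constant function. Then $SZ=0$ and
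$Z^*Z=\Pi_\emptyset$. By (\ref{9}) and induction, $(T^{3m}Z)^*(T^{3m}Z)=d^{-m}\Pi_{\{0,\dots,m-1\}}$, hence
$\|T^{3m}Z\|_p=\rho_p^{-3m}$. So for $|\zeta|<\rho_p$ the series $X=\sum_{k\geq0}\zeta^kT^kZ$ converges in $\sch p$.
It satisfies $SX=\zeta X$, and $X\ne0$ since $(1-\zeta T)X=Z$.
\end{proof}

We now combine the two ingredients by a feedback construction, similar to the perturbations of Clark \cite{Cl},
with the operator $S$ in place of the scalar parameter. We will use the realization theorem of de Branges and
Rovnyak \cite{BR}. It states that for each holomorphic $\theta:\bd\to{\rm B}(\e)$ with $\|\theta\|\leq1$ there exist a
Hilbert space $\x$ and a coisometry $W=[W_{ij}]$ on $\x\oplus\e$ such that
\begin{equation}\label{10}\theta(\mu)=W_{22}+\mu W_{21}(1-\mu W_{11})^{-1}W_{12}.\end{equation}

\begin{theorem}\label{th2}
Let $0\leq a<b$ and let $u$ be a positive superharmonic function on $\bc\setminus[a,b]$ with
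$\liminf_{\lambda\to\infty}u(\lambda)>1$. Then there is a L\"uders operator $\Phi$ on $\bh$ such that
$$\sigma_p(\Phi)=[a,b]\cup\{\lambda:\ u(\lambda)\leq1-2/p\}\qquad(2\leq p\leq\infty).$$
\end{theorem}

\begin{proof}
If $\Phi$ is a L\"uders operator, so is $a+\frac14(b-a)\Phi$. Hence we may assume that $[a,b]=[0,4]$. The map
$\lambda(\mu)=2+\mu+\mu^{-1}$ takes $\bd\setminus\{0\}$ conformally onto $\bc\setminus[0,4]$. Put
$w(\mu)=u(\lambda(\mu))$.

First we modify $w$ where it exceeds $1$. Choose $1<c<c'$ and $\varepsilon\in(0,1)$ so that $w\geq c'$ for
$0<|\mu|\leq\varepsilon$. Choose $d$ so large that, with $\kappa=6/\log d$, the function
$\ell(\mu)=c-\kappa\log|\mu|$ is less than $c'$ for $|\mu|\geq\varepsilon/2$. Replace $w$ by the function which equals
$\min(w,\ell)$ for $|\mu|>\varepsilon/2$ and $\ell$ for $0<|\mu|<\varepsilon$; the two definitions agree on the overlap.
The new $w$ is positive and superharmonic, and it has the same sublevel sets as the old one at all levels up to $1$.
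The function
$$v(\mu)=\kappa^{-1}w(\mu)+\log|\mu|$$
is constant near $0$, hence superharmonic on $\bd$. By the minimum principle $v\geq0$. Let $\theta$ be given by
Lemma \ref{le4}, $W$ by (\ref{10}), and $S$ by Lemma \ref{le5} for this $d$. Then
\begin{equation}\label{11}|\mu|\,r(\theta(\mu))\,\rho_p=\exp\big(\kappa^{-1}(1-2/p-w(\mu))\big).\end{equation}

Write the operators from $\k$ into $(\x\oplus\e)\otimes\m$ as columns with two entries, and define on them
$$U=\left[\begin{array}{cc}W_{11}&W_{12}\\W_{21}&W_{22}\end{array}\right]
\left[\begin{array}{cc}1&0\\0&S\end{array}\right],\qquad\Phi=(1+U)(1+U)^\dagger,$$
where $W_{ij}$ stands for the left multiplication by $W_{ij}\otimes1$. The map $1+U$ is of the form (\ref{7}), with
$1\otimes Q_g$ in place of $Q_g$. So $\Phi$ has positive coefficients by (\ref{8}). After identifying both
$\k$ and $(\x\oplus\e)\otimes\m$ with $\h$, it is a L\"uders operator on $\bh$.

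Since $WW^*=1$ and $SS^\dagger=1$, we have $UU^\dagger=1$. Hence $\Phi=2+U+U^\dagger$ and
\begin{equation}\label{12}\lambda(\mu)-\Phi=\mu^{-1}(1-\mu U)(1-\mu U^\dagger).\end{equation}
On $\sch2$ the isometry $U^\dagger$ is not unitary, because $S$ has a nonzero kernel. By the Wold decomposition it has
the unilateral shift as a direct summand, so $\sigma_2(\Phi)=[0,4]$. By Theorem \ref{th1} this interval is contained in
each $\sigma_p(\Phi)$.

Now fix $p$ and $0<|\mu|<1$. The $(1,1)$ entries of $1-\mu U$ and $1-\mu U^\dagger$ are invertible on $\sch p$. By
(\ref{10}) their Schur complements are
$$1-\mu\theta(\mu)S\qquad\mbox{and}\qquad1-\mu S^\dagger\theta(\bar\mu)^*,$$
acting on $\sch p(\k,\e\otimes\m)$. In both products the two factors commute. So the second Schur complement is
invertible by Lemma \ref{le5}(i), and then so is $1-\mu U^\dagger$. By (\ref{12}), $\lambda(\mu)\in\sigma_p(\Phi)$ if and
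only if $1-\mu\theta(\mu)S$ is not invertible.

If the number (\ref{11}) is less than $1$, then $1-\mu\theta(\mu)S$ is invertible, again by Lemma \ref{le5}(i).
Suppose that it is at least $1$. Choose $\omega$ in the spectrum of $\theta(\mu)$ with $|\omega|=r(\theta(\mu))$, and unit
vectors $\xi_m\in\e$ with $(\theta(\mu)-\omega)\xi_m\to0$. The number $\zeta=(\mu\omega)^{-1}$ satisfies $|\zeta|\leq\rho_p$.
So by Lemma \ref{le5}(ii) there are unit vectors $Z_m\in\sch p(\k,\m)$ with $(S-\zeta)Z_m\to0$. Then $\xi_m\otimes Z_m$
are unit vectors and $(1-\mu\theta(\mu)S)(\xi_m\otimes Z_m)\to0$. Thus $\lambda(\mu)\in\sigma_p(\Phi)$ if and only if
$w(\mu)\leq1-2/p$.
\end{proof}

\begin{theorem}\label{main}
For subsets $K_p$ $(2\leq p\leq\infty)$ of $\bc\setminus\br^+$ the following conditions are equivalent.

(i) There is a L\"uders operator $\Phi$ on $\bh$ with $\sigma_p(\Phi)\setminus\br^+=K_p$ for all $p$.

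(ii) There is a positive superharmonic function $u$ on $\bc\setminus\br^+$, with
$\liminf_{\lambda\to\infty}u(\lambda)>1$, such that $K_p=\{u\leq1-2/p\}$ for all $p$.

In particular, the parts outside $\br^+$ of the spectra of L\"uders operators on $\bh$ are precisely the sets
$\{u\leq1\}$ with $u$ as in (ii). The same statements hold for elementary operators with self-adjoint coefficients
if $\br^+$ is replaced by $\br$.
\end{theorem}

\begin{proof}
If $\Phi\neq0$ is a L\"uders operator, then $\sigma_2(\Phi)\subset\br^+$, so (ii) holds with $\min(u,2)$, where $u$ is given by
Theorem \ref{th1}. For $\Phi=0$ take the constant $2$. Conversely, let $u$ be as in (ii) and $1<c<\liminf_\infty u$.
The function $\min(u,c)$ is constant outside some disc $\{|\lambda|<b\}$, hence extends to a superharmonic function on
$\bc\setminus[0,b]$, and Theorem \ref{th2} applies. In the self-adjoint case we get in the same way a function on
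$\bc\setminus[-b,b]$. We translate it by $b$, apply Theorem \ref{th2}, and subtract $b$ from the resulting operator.
\end{proof}

\section{On the shape of spectra}

The first consequence holds for arbitrary coefficients. If they are self-adjoint, it applies to all non-real points
of the spectrum.

\begin{co}\label{co1}
Let $\Phi$ be an elementary operator, $2<p\leq\infty$ and $\lambda_0\in\sigma_p(\Phi)\setminus\sigma_2(\Phi)$.

(i) Each neighborhood of $\lambda_0$ meets $\sigma_p(\Phi)$ in a set of positive area.

(ii) There is no neighborhood of $\lambda_0$ in which $\sigma_p(\Phi)$ is contained in a sector with vertex $\lambda_0$
and opening less than $\pi$.

(iii) The component of $\sigma_p(\Phi)$ containing $\lambda_0$ meets $\sigma_2(\Phi)$.
\end{co}

\begin{proof}
Let $u$ be as in Theorem \ref{th1} and $w=\min(u,2)-(1-2/p)$. This is a bounded superharmonic function on
$\bc\setminus\sigma_2(\Phi)$. It is positive precisely outside $\sigma_p(\Phi)$; in particular $w(\lambda_0)\leq0$.

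(i) Otherwise the mean of $w$ over a small disc with center $\lambda_0$ would be positive.

(ii) Suppose the contrary. After a translation and a rotation, $\lambda_0=0$ and there are $\alpha\in(0,\pi/2)$ and $\rho_0>0$
such that $w$ is superharmonic near $\{|\lambda|\leq\rho_0\}$ and positive where $0<|\lambda|\leq\rho_0$ and
$|\arg\lambda|\geq\alpha$. Put $\gamma'=\pi/(2\pi-2\alpha)<1$ and choose $\gamma$ with $1<\gamma<\pi/(2\alpha)$. For suitable
$c,C>0$ and all $0<|\lambda|\leq\rho_0$ we have
$$w(\lambda)\geq c\,{\rm Re}\,(-\lambda)^{\gamma'}\ \ \mbox{if}\ |\arg\lambda|\geq\alpha,\qquad
w(\lambda)\geq-C\,{\rm Re}\,\lambda^{\gamma}\ \ \mbox{if}\ |\arg\lambda|\leq\alpha.$$
Indeed, each inequality holds on the two sides of its sector. It holds on the circular arc if $c$ is small and $C$ is
large, since $w$ is lower semicontinuous and bounded. Then it holds inside by the extended minimum principle, which
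allows us to ignore the vertex. So the mean of $w$ over $\{|\lambda|=\rho\}$ is at least $c'\rho^{\gamma'}-C\rho^\gamma$ with $c'>0$. This
is positive for small $\rho$, which contradicts $w(0)\leq0$.

(iii) Otherwise there is a bounded open set $O\ni\lambda_0$ whose closure is disjoint from $\sigma_2(\Phi)$ and whose
boundary is disjoint from $\sigma_p(\Phi)$. Then $w>0$ on $\partial O$, hence also at $\lambda_0$.
\end{proof}

In the opposite direction, smooth sets are essentially restricted only by (iii).

\begin{co}\label{co2}
Let $D$ be a bounded open set with smooth boundary, each component of which meets $\br^+$. Then $\overline D$ is the
spectrum of a L\"uders operator on $\bh$.
\end{co}

\begin{proof}
A finite union of spectra of L\"uders operators is again such a spectrum: let the given operators act on the
entries of a column. So we may assume that $D$ is connected. Choose a nondegenerate segment $[a,b]\subset D\cap\br^+$. Let $u$ be
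the harmonic function on $D\setminus[a,b]$ with the boundary values $0$ on $[a,b]$ and $1$ on $\partial D$. By Hopf's lemma its
outer normal derivative on $\partial D$ is bounded below by a positive constant. In each component of $\bc\setminus\overline D$
put $u=1+\delta g$, where $g$ is a Green function of that component, with the pole at $\infty$ for the unbounded one.
If $\delta>0$ is small, the normal derivative of $u$ decreases on crossing $\partial D$ outwards. So $u$ is superharmonic on
$\bc\setminus[a,b]$. Since $[a,b]\cup\{u\leq1\}=\overline D$, Theorem \ref{th2} applies.
\end{proof}

\begin{re}
Let $g$ be the Green function of the complement of $[a,b]\subset\br^+$ with the pole at $\infty$. For $2\leq p_0<\infty$, the function
$u=1-2/p_0+g$ yields a L\"uders operator whose spectrum on $\sch p$ $(p\geq2)$ is real precisely when $p\leq p_0$. If we add to $g$
small multiples of Green functions with a dense set of poles, we obtain spectra on $\bh$ which are not real, yet have no interior points.

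The length of $\Phi$ in Theorem \ref{th2} must depend on $u$. Indeed, if $\Phi$ has length $n\geq2$ and
$\sigma_2(\Phi)\subseteq[a,b]$, then (\ref{5}) and the minimum principle show that the function of Theorem \ref{th1} is at least
$2g/\log n$. Hence $\sigma_\infty(\Phi)$ lies in the filled ellipse with foci $a,b$ whose semi-axes add up to $\sqrt n\,(b-a)/2$.
\end{re}

A L\"uders operation preserves adjoints, so its spectrum is symmetric about the real axis. Up to scaling and away from the
point $1$, this is the only additional restriction on the shapes that occur. The proof uses the same matrix device as \cite[Proposition 3.1]{M}.

\begin{pr}
Let $\Phi$ be a L\"uders operator and $\varepsilon>0$. For each sufficiently small $c>0$ there is a L\"uders operation $\Lambda$
such that for all $p\geq2$ the set $\sigma_p(\Lambda)$ is the union of $c\,\sigma_p(\Phi)$, its complex conjugate, and a subset of
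$\{|\lambda-1|\leq\varepsilon\}$.
\end{pr}

\begin{proof}
Let $\Phi$ be given by (\ref{01}), and let $\Lambda$ act on ${\rm B}(\h\oplus\h)$ with the coefficients
$$\sqrt c\,(A_j\oplus B_j)\ \ (1\leq j\leq n),\qquad\Big(1-c\sum A_j^2\Big)^{1/2}\oplus0,\qquad
0\oplus\Big(1-c\sum B_j^2\Big)^{1/2}.$$
Each of the four corners is invariant. On the off-diagonal corners $\Lambda$ acts as $c\Phi$ and as $X\mapsto c\Phi(X^*)^*$. On the
diagonal corners it tends to the identity in norm as $c\to0$, uniformly in $p$.
\end{proof}

Finally, we give a condition under which the spectrum does not leave $\sigma_2(\Phi)$. It rests on the same comparison of ranks
as Section 2, which is an analogue of Hulanicki's growth argument for group algebras \cite{H}. For $\Phi$ as in (\ref{01}) let $J$ be
the set of those $j$ for which neither $A_j$ nor $B_j$ is compact. Let $d_k$ be the dimension of the linear span, in the Calkin
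algebra, of all products of at most $k$ operators $A_j$ with $j\in J$ (including the empty product).

\begin{pr}\label{pr}
If the coefficients of $\Phi$ are self-adjoint and $d_k^{1/k}\to1$, then $\sigma_p(\Phi)=\sigma_2(\Phi)$ for all $2\leq p\leq\infty$.
\end{pr}

\begin{proof}
By Theorem \ref{th1} and duality it suffices to show that $\lambda-\Phi$ is invertible on $\sch1$ for each $\lambda\notin\sigma_2(\Phi)$.
Since $\sigma_2(\Phi)\subset\br$, there is a polynomial $q$, say of degree $m$, with $q(\lambda)=1$ and $|q|\leq1/2$ on $\sigma_2(\Phi)$.
Expanding, we can write $q(\Phi)^k=\Psi+\Theta$, where $\Psi$ has length at most $d_{mk}$ and each term of the elementary operator
$\Theta$ has a compact coefficient. Choose a projection $Q$ of finite codimension such that, with $\Pi(X)=QXQ$, the map $\Pi\Theta$ has
norm at most $2^{-k}$ on $\sch1$ and on $\sch2$. Then $\|\Pi\Psi\|_{2\to2}\leq2^{1-k}$. Testing on operators of rank one, we see that
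$\|\Pi\Psi\|_{1\to1}\leq d_{mk}^{1/2}\,2^{1-k}$. So for large $k$ the map $\Gamma=\Pi q(\Phi)^k$ has norm less than $1$ on both spaces.

Given $Y\in\sch1$, let $X\in\sch2$ be the unique solution of $X-q(\Phi)^kX=Y$. Then $(1-\Gamma)X=Y+(1-\Pi)q(\Phi)^kX$ is in $\sch1$, since
the last term has finite rank. Hence $X\in\sch1$. Thus $1-q(\Phi)^k$ is invertible on $\sch1$, and so is its factor $\lambda-\Phi$.
\end{proof}

If the $A_j$ commute modulo compact operators, then $d_k\leq(k+1)^n$. If each term has a compact coefficient, then $d_k=1$.
So Proposition \ref{pr} gives affirmative answers to all three problems at the end of \cite{M}. (Those two special cases involve
C$^*$-algebras of type I and can also be approached through \cite{Ku}.)

\medskip
{\bf Problems.} 1. Does Theorem \ref{th2} remain true if $[a,b]$ is replaced by an arbitrary nonempty compact subset of $\br^+$? Together with
Theorem \ref{th1}, this would also describe the parts of the spectra that lie in $\br^+$.

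\medskip 2. Which functions $u$ correspond to L\"uders operations, if the part of the spectrum near $1$ is also prescribed?

\end{document}
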